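\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{C}P}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler structures and semifree circle actions]{K\"ahler structures on six dimensional symplectic manifolds with semifree circle actions, without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
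Consider a semifree Hamiltonian circle action on a closed symplectic six-manifold whose extremal fixed components are points or surfaces. Cho proved that the manifold is equivariantly K\"ahler if it is monotone. We show that it is enough for the first Chern class to be positive on the non-extremal fixed surfaces, and in the simply connected case only on the non-extremal fixed spheres. The symplectic class, the Betti numbers and the genus of the extrema are arbitrary, and the inequality is sharp. We also give a necessary and sufficient condition when positivity is assumed only on spheres, and another, with no positivity assumption, when there are no non-extremal isolated fixed points.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a symplectic manifold with a torus action \emph{equivariantly K\"ahler} if it is equivariantly symplectomorphic to a K\"ahler manifold on which the torus acts holomorphically. Closed toric manifolds have this property by Delzant \cite{De}, and so do closed Hamiltonian $S^1$-manifolds of dimension four by Karshon \cite{Ka}. Tolman \cite{T1} showed that it can fail in dimension six. One therefore looks for positivity conditions that restore it. The most studied one imitates Fano varieties: $\omega$ is \emph{monotone} if $[\omega]$ is a positive multiple of $c_1(TM)$. The conjecture of Fine and Panov \cite{FP} has the following equivariant form.

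\begin{conjecture}[{\cite[Conjecture 1.1]{Cho2}}]
A closed monotone Hamiltonian $S^1$-manifold of dimension six is equivariantly K\"ahler.
\end{conjecture}

Tolman \cite{T2} and McDuff \cite{McD3} proved this for $b_2=1$. Cho \cite{Cho1,Cho2,Cho3} proved it for \emph{semifree} actions, those whose stabilizers are connected, by listing all fixed point data and finding a Fano threefold for each. The case of two extremal surfaces, with 21 types, is \cite[Theorem 1.2]{Cho2}. Cho used a uniqueness theorem of Gonzalez \cite{G}. Kessler and Wardenski \cite{KW1} found a counterexample to that theorem and proved a corrected version which suffices for Cho's work; see also \cite{KW2}. Their symplectic uniqueness theorems require the reduced spaces to be rational and \emph{rigid}, which includes a connectedness condition on symplectomorphism groups. Without monotonicity, Gonzalez \cite{G} treated semifree actions with only isolated fixed points, and H.~Li \cite{Li2} listed the fixed point data with $b_2\le 2$ and no four dimensional component.

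We show that the relation between $[\omega]$ and $c_1(TM)$ can be dropped. Throughout the paper we make the following assumption.
\begin{itemize}
\item[$(*)$] $(M,\omega)$ is a closed connected symplectic six-manifold with a semifree Hamiltonian circle action, and its minimal and maximal fixed components have dimension at most two.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume $(*)$, and suppose that $\langle c_1(TM),[Z]\rangle>0$ for every non-extremal fixed surface $Z$. Then $(M,\omega)$ is equivariantly symplectomorphic to a smooth projective threefold with a K\"ahler form and a holomorphic circle action. If $M$ is simply connected, the inequality is needed only when $Z$ is a sphere.
\end{theorem}

A monotone manifold satisfies the hypothesis, and the threefold is then Fano. So Theorem \ref{thm:main} contains the K\"ahler statements of \cite{Cho1,Cho2}, and its proof does not use their lists. It covers manifolds with arbitrarily large $b_1$ and $b_2$. If all non-extremal fixed points are isolated, nothing beyond $(*)$ is assumed.

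The inequality cannot be relaxed to $\ge 0$, even for forms arbitrarily close to being monotone. Neither semifreeness nor the bound on the extrema can be omitted. See Section \ref{ssec:examples}.

\subsection{Summary of the criteria}

All reduced spaces of $M$ are blow-downs of one four-manifold. Its second cohomology $\Lambda$, described in Section \ref{sec:data}, contains the class of each non-extremal fixed surface and an exceptional class $E_x$ for each non-extremal isolated fixed point $x$. It also contains the classes $F_-$ and $F_+$ of a fibre, or of a line, in the reduced spaces next to the minimum and the maximum.

Let $Z_1,Z_2$ be non-extremal fixed surfaces, with $Z_1$ on the lower level. We call them \emph{linked} if
\[
Z_1-\sum_{p\in\mathcal P}E_p=Z_2-\sum_{q\in\mathcal Q}E_q\quad\text{in }\Lambda
\]
for some sets $\mathcal P$ and $\mathcal Q$ of isolated fixed points, of index two and four respectively, lying strictly between the two levels. The sets may be empty.

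\begin{theorem}\label{thm:spheres}
Assume $(*)$, and suppose that $c_1(TM)$ is positive on every non-extremal fixed sphere. Then $M$ fails to be equivariantly K\"ahler if and only if it has two non-extremal fixed surfaces $Z_1,Z_2$ of positive genus which satisfy $Z_1\cdot Z_2<0$ and are not linked. This never happens if $M$ is simply connected.
\end{theorem}

\begin{theorem}\label{thm:surfaces}
Assume $(*)$, and suppose that there is no non-extremal isolated fixed point. Then $M$ is equivariantly K\"ahler if and only if any two distinct classes among $F_-$, $F_+$ and the classes of the non-extremal fixed surfaces have non-negative intersection number.
\end{theorem}

We do not obtain a criterion when the non-extremal fixed set contains both an isolated point and a sphere with $c_1\le0$.

\subsection{Outline of the proof}

There are three steps.
\begin{itemize}
\item (\textbf{Step 1}) The classes of the reduced forms trace a piecewise linear path in $\Lambda\otimes\R$ which degenerates at both ends. This bounds the degrees of the fixed surfaces and leaves three cases. In each case we look for one projective surface on which all the classes are holomorphic.
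\item (\textbf{Step 2}) On such a surface, concavity of the path forces every reduced class to be K\"ahler. This yields a K\"ahler threefold $X$ with the fixed point data of $M$.
\item (\textbf{Step 3}) We build an isomorphism $M\to X$ level by level, as in \cite{G,McD3,KW1}. We always extend it from one side, and never join two isomorphisms chosen in advance. For this reason a version of McDuff's ``deformation implies isotopy'' argument \cite{McD2} can replace rigidity.
\end{itemize}

Sections \ref{sec:back} and \ref{sec:data} contain background and the division into cases. Step 2 is in Section \ref{sec:models}, and the general part of Step 3 is in Section \ref{sec:slices}. Sections \ref{sec:I}--\ref{sec:III} treat the three cases. Section \ref{sec:main} proves the theorems and gives examples.

\section{Background}\label{sec:back}

\begin{notation}
The circle $\R/\Z$ acts on $\C$ with moment map $\pi|z|^2$.
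\begin{itemize}
\item $H:M\to[0,T]$ is the moment map, normalized to be onto.
\item $a_-$ and $a_+$ are the areas of $Z_{\min}$ and $Z_{\max}$, and $g$ is the genus of $Z_{\min}$. A point has area and genus zero. By \cite{Li1}, $\pi_1(M)\cong\pi_1(Z_{\min})\cong\pi_1(Z_{\max})$.
\item $(M_t,\omega_t)$ is the reduced space, and $u_t=\frac{d}{dt}[\omega_t]$ for regular $t$. By the Duistermaat--Heckman theorem, $-u_t$ is the Euler class of $H^{-1}(t)\to M_t$.
\item A non-extremal fixed component is a point $p$ with weights $(1,1,-1)$, a point $q$ with weights $(-1,-1,1)$, or a surface $Z$ with normal weights $(1,-1)$. We keep these letters for the three types.
\item An \emph{isomorphism} is an equivariant symplectomorphism preserving moment maps.
\end{itemize}
On a four-manifold we identify $H_2$ with $H^2$ and write $K$ for the canonical class.
\end{notation}

We use Moser's argument and the symplectic and coisotropic neighbourhood theorems in their equivariant and parametrized forms. In particular, an isotopy of invariant symplectic submanifolds is induced by an invariant Hamiltonian isotopy. Also, a symplectomorphism between regular reduced spaces that preserves Euler classes lifts to an isomorphism near that level.

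\subsection{Topology of reduced spaces}\label{ssec:cut}

We recall the description of a critical level by Guillemin and Sternberg \cite{GS}, in the language of symplectic cuts \cite{Le}. Let $c$ be a non-extremal critical value. Around each fixed component on this level choose an equivariant symplectic tubular neighbourhood, with normal coordinates $(z,w)$. Here $w$ is the coordinate of weight $-1$ at $p$ or $Z$, and of weight $1$ at $q$.

Replace the $w$-plane by the cylinder $T^*S^1$ with fibre coordinate $r$, which contains $\C\setminus0$ as the set $r=\pi|w|^2>0$. For small $\epsilon$ this turns $H^{-1}[c-2\epsilon,c+2\epsilon]$ into a compact manifold $M^\flat$ with a \emph{free} Hamiltonian action. The original slice is the symplectic cut $\{r\ge0\}$ of $M^\flat$, where
\begin{equation}\label{eq:r}
r=\pi|z|^2-(H-c)\ \text{ at $p$ and $Z$},\qquad r=\pi|z|^2+(H-c)\ \text{ at $q$}.
\end{equation}
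Near an isolated point, $M^\flat$ is the product of an annulus and a ball in $\C^2$ with radial coordinate $|z|$.

We give $M_c$ the smooth structure of the reduced space of $M^\flat$. By \eqref{eq:r}, up to deformation, $M_{c-\epsilon}$ is the blow-up of $M_c$ at the points $q$ and $M_{c+\epsilon}$ is its blow-up at the points $p$. At $c$ the class $u_t$ jumps by $-\sum E_p-\sum E_q-\sum Z$, where $E_p,E_q$ are the exceptional classes. The normal bundle of $Z$ in $M_c$ is the tensor product of its two normal line bundles in $M$. Hence
\begin{equation}\label{eq:c1}
\langle c_1(TM),[Z]\rangle=Z\cdot Z+\chi(Z).
\end{equation}

For $c-2\epsilon\le t<c$, the \emph{trace} $S_t\subset M_t$ is the disjoint union of the exceptional spheres $\{w=0\}$ of the points $q$ and the copies $\{z=0\}$ of the surfaces $Z$. It is a symplectic surface.

\subsection{Curves in ruled surfaces}

We call a closed symplectic four-manifold $(B,\sigma)$ \emph{ruled} if it is a blow-up, possibly trivial, of $\p^2$ or of an $S^2$-bundle with symplectic fibres. This property survives blowing down and deformation \cite{McD1}, so all $M_t$ with $0<t<T$ are ruled. An \emph{exceptional class} is the class of an embedded symplectic sphere of square $-1$, and a \emph{fibre class} is that of one of square $0$.

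Let $J$ be tamed by a form deformation equivalent to $\sigma$. We need the following standard facts; see \cite{McD1,McD2,W}.
\begin{itemize}
\item[(F1)] Since $b^+=1$, two non-zero classes in the closed forward cone intersect non-negatively. The intersection is zero only if they are proportional and have square zero.
\item[(F2)] Exceptional classes and fibre classes are deformation invariant. Each of them, and the line class of a blow-up of $\p^2$, is represented by a union of $J$-spheres. For a fibre or line class $F$, this union can be chosen through any given point. Hence $F\cdot E\ge0$ for every exceptional class $E$, and a connected symplectic surface $C$ of positive genus has $C\cdot F>0$ and $C\cdot E\ge0$.
\item[(F3)] Every rational class close to $[\sigma]$ has a positive multiple which is represented by a $J$-holomorphic curve. This follows from Taubes' theorem and wall crossing \cite[Lemma 2.2]{McD2}.
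\item[(F4)] Take a $k$-parameter family of $J$ which is generic subject to keeping some prescribed surfaces holomorphic. Any other simple curve has index at least $-k$. If it has negative square, then by adjunction it is an exceptional sphere when $k\le1$. When $k=2$ it may also be an embedded sphere of square $-2$ or an embedded torus of square $-1$.
\item[(F5)] Let $F$ be a fibre class. If every $J$-sphere has $c_1>0$, then the curves in the class $F$ form a fibration with $m=b_2(B)-2$ singular fibres. Each of these is a pair of exceptional spheres $E_j$, $F-E_j$ meeting transversely. These are all the exceptional classes orthogonal to $F$.
\end{itemize}

\subsection{Taming forms}

The next lemma is an almost complex form of the Nakai--Moishezon criterion. Statements of this kind are usually obtained by inflation \cite{McD2,Z}. For us it is only a tool. We include a proof, which combines Sullivan's duality with a decomposition of currents modelled on Siu's.

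\begin{lemma}\label{lem:tame}
Let $(B,\sigma)$ and $J$ be as above. Suppose that $[\sigma]\cdot C>0$ for every irreducible $J$-curve $C$ of negative square. Then $J$ is tamed by a symplectic form cohomologous to $\sigma$.
\end{lemma}

\begin{proof}
By (F1), $[\sigma]$ is positive on all $J$-curves. Fix a Hermitian metric. A \emph{positive cycle} is a closed current $\Theta(\beta)=\int\beta(\xi)\,d\mu(\xi)$, where $\mu$ is a finite positive measure on the bundle of complex lines in $TB$, viewed as unit bivectors. We write $\mu(U)$ for the mass over $U\subset B$. By \cite[Theorem I.7]{Su}, it suffices to show that $[\sigma]\cdot\Theta>0$ for each positive cycle $\Theta\ne0$.

Points have no mass. To see this, take a linear one-form $\lambda$ in a chart centred at the point, with $d\lambda$ positive on complex lines there. Apply $\Theta$ to $d(\chi\lambda)$, where $\chi$ is a cut-off function at a scale tending to zero.

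\emph{Claim. For each irreducible $J$-curve $C$, the part of $\Theta$ over $C$ is $m[C]$ for a constant $m\ge0$. If $m=0$, then $\Theta\cdot C\ge0$.}

Choose vector fields $V_1,\dots,V_n$ spanning $TB$, and let $\phi_v$ be the time-one flow of $\sum v_iV_i$. Average the currents $[\phi_v(C)]$ against a smooth probability density in $v$ which is compactly supported, positive at $0$, and rescaled to size $\delta$. The result is a smooth closed form $\rho_\delta$ in the class $C$. At a point $x$ it is given by
\[
\rho_\delta(\xi)=\int *(\xi\wedge\zeta)\,d\nu_x(\zeta),
\]
where $\nu_x$ is the distribution of the tangent planes $\zeta$ of those $\phi_v(C)$ which pass through $x$.

Let $N_\delta$ be the $\delta$-neighbourhood of $C$. The measure $\nu_x$ vanishes outside $N_{O(\delta)}$. Its mass is $O(\delta^{-2})$, because $C$ has area $O(\delta^2)$ in any ball of radius $\delta$. Each $\zeta$ in its support is within $O(\delta)$ of a complex line. All complex lines at $x$ have the same self-dual part. So for a complex line $\xi$,
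\[
2*(\xi\wedge\zeta)=|\xi^--\zeta^-|^2-|\xi^+-\zeta^+|^2\ge|\xi-\zeta|^2-O(\delta^2).
\]
Integration gives
\begin{equation}\label{eq:angle}
2\,\Theta\cdot C\ \ge\ \iint|\xi-\zeta|^2\,d\nu_x\,d\mu-O\big(\mu(N_{O(\delta)})\big).
\end{equation}
If $\mu(C)=0$, letting $\delta\to0$ gives $\Theta\cdot C\ge0$.

Now work near a smooth point of $C$, and extend $TC$ to a smooth plane field $\tau$. When $x$ is within a small multiple of $\delta$ from $C$, the mass of $\nu_x$ is at least a constant times $\delta^{-2}$, and $\zeta=\tau+O(\delta)$ on its support. Thus \eqref{eq:angle} gives, locally, $\int_{N_\delta}|\xi-\tau|^2d\mu=O(\delta^2)$. In particular $\xi=\tau$ almost everywhere over $C$. Let $\chi_\delta$ be a cut-off at scale $\delta$ of the distance to $C$. For a one-form $\beta$ supported near our point, the Cauchy--Schwarz inequality gives
\[
|\Theta(\chi_\delta\,d\beta)|=|\Theta(d\chi_\delta\wedge\beta)|
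\le O(\delta^{-1})\int_{N_\delta\setminus C}\big(|\xi-\tau|+\delta\big)\,d\mu
=O\big(\mu(N_\delta\setminus C)^{1/2}\big)\longrightarrow0 .
\]
So the part of $\Theta$ over the smooth locus of $C$ is a measure on a connected surface which annihilates exact forms. It is therefore a constant multiple of the current of integration. This proves the claim.

By the claim, $\Theta=\sum m_j[C_j]+R$, where the sum is countable and $R$ is a positive cycle with no mass on any curve. Hence $R\cdot C\ge0$ for all $J$-curves $C$. By (F3), $R$ is non-negative on a neighbourhood of $[\sigma]$. So $R\cdot[\sigma]>0$ unless $R$ is null-homologous, and in that case $R=0$ because $J$ is tame. Thus $[\sigma]\cdot\Theta>0$.
\end{proof}

Taming is an open and convex condition on the form. So when the lemma applies to every member of a compact family of pairs $(J,[\sigma])$, a partition of unity gives taming forms that depend smoothly on the parameters. They may be prescribed along a closed submanifold of parameters.

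\section{Fixed point data}\label{sec:data}

For $0<t<T$, let $I(t)$ consist of the points $p$ with $H(p)\ge t$ and the points $q$ with $H(q)\le t$. Let $\widehat M_t$ be a small blow-up of $M_t$ with one exceptional class $E_x$ for each $x\in I(t)$. By Section \ref{ssec:cut}, all $\widehat M_t$ are deformation equivalent, compatibly with the labels $E_x$. We write $\Lambda$ for their common second cohomology. The classes $E_x$ with $x\in I(t)$ are pairwise orthogonal, and $H^2(M_t;\Z)$ is their orthogonal complement.

Let $D_i\in\Lambda$ be the classes $E_p$, $E_q$, $Z$ of the non-extremal fixed components, and let $h_i$ be their levels. Next to an extremum the reduced space is an $S^2$-bundle or $\p^2$, and $F_\pm$ is the class of its fibre or line. We have
\begin{equation}\label{eq:path}
[\omega_t]=a_-F_-+t\,u_{0+}-\sum_{h_i<t}(t-h_i)D_i,\qquad [\omega_T]=a_+F_+,\qquad u_{0+}\cdot F_-=1,\qquad u_{T-}\cdot F_+=-1.
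\end{equation}
Pair $[\omega_T]$ with $F_-$, and then do the same for the reversed action. This gives
\begin{equation}\label{eq:degree}
T=a_+\,F_-\cdot F_++\sum_i(T-h_i)\,D_i\cdot F_-,\qquad
T=a_-\,F_-\cdot F_++\sum_ih_i\,D_i\cdot F_+ .
\end{equation}

\begin{proposition}\label{prop:cases}
Suppose that $c_1(TM)$ is positive on every non-extremal fixed sphere. Then one of the following holds.
\begin{itemize}
\item[(I)] $g=0$, and all fixed surfaces are spheres.
\item[(II)] There are non-extremal fixed surfaces of positive genus, and they all lie on one level.
\item[(III)] $g\ge1$, and there are exactly two such surfaces, on different levels.
\end{itemize}
In cases {\rm(II)} and {\rm(III)}, both extrema are surfaces and $F_-=F_+=:F$. The class $F$ is orthogonal to all $E_x$ and to all non-extremal fixed spheres. The non-extremal surfaces of positive genus have positive degrees $Z\cdot F$, with sum two.
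\end{proposition}

\begin{proof}
By \eqref{eq:c1}, the non-extremal fixed spheres have square at least $-1$. So all terms in \eqref{eq:degree} are non-negative, by (F1) and (F2).

Let $g\ge1$. A sphere has degree zero over the base $Z_{\min}$, so every spherical class is orthogonal to $F_-$. In particular $F_+=F_-$, by (F1) and $K\cdot F_\pm=-2$. By \eqref{eq:path}, $\sum D_i\cdot F=(u_{0+}-u_{T-})\cdot F=2$. With (F2) this gives (II) or (III).

Let $g=0$, and let $Z$ be a fixed surface of positive genus. By (F2) and adjunction, $Z\cdot F_\pm\ge2$ if $F_\pm$ is a fibre class, and $Z\cdot F_\pm\ge3$ if it is a line class. On the other hand, \eqref{eq:degree} gives $(T-H(Z))\,Z\cdot F_-\le T$ and $H(Z)\,Z\cdot F_+\le T$. Hence $H(Z)=T/2$ and $Z\cdot F_\pm=2$, and all other terms in \eqref{eq:degree} vanish. Both extrema are then surfaces, so $F_-\cdot F_+=0$ and $F_-=F_+$. This is case (II).
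\end{proof}

In cases (II) and (III), $F$ is a fibre class of every $M_t$. The class of a non-extremal fixed sphere is then $F$ or an exceptional class orthogonal to $F$.

\begin{definition}
A \emph{realization} of the fixed point data is a smooth projective surface $Y$, with an isometry $H^2(Y;\Z)\cong\Lambda$ preserving $K$, such that the following hold.
\begin{itemize}
\item[(R1)] Each $E_x$ is the class of a $(-1)$-curve. Let $Y_t$ be obtained by contracting the disjoint curves $E_x$ with $x\in I(t)$.
\item[(R2)] For each non-extremal critical value $c$, the classes of the fixed surfaces on that level are represented by disjoint smooth connected curves in $Y_c$. These avoid the images of the $E_x$ with $H(x)=c$.
\item[(R3)] $Y_{0+}$ is $\p^2$ with line class $F_-$, or a $\p^1$-bundle with fibre class $F_-$. The same holds for $Y_{T-}$ and $F_+$.
\end{itemize}
\end{definition}

Distinct irreducible curves in orthogonal classes are disjoint. So (R2) holds if the fixed surfaces on each level are represented by distinct smooth connected curves in $Y$ itself.

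\section{K\"ahler models}\label{sec:models}

In this section $Y$ is a realization. We regard $D_i$ as an effective divisor on $Y$: it is the $(-1)$-curve, or the total transform of the curve in (R2). Describing a threefold by a concave family of divisors on a surface is in the spirit of Altmann and Hausen \cite{AH}.

\begin{lemma}\label{lem:kahler}
For every $0<t<T$, the class $[\omega_t]$ is K\"ahler on $Y_t$.
\end{lemma}

\begin{proof}
Let $C\subset Y$ be an irreducible curve, and put $f(t)=[\omega_t]\cdot C$. Since $F_\pm$ are nef, $f(0)\ge0$ and $f(T)\ge0$. Call $c$ \emph{special} if $C$ lies in the support of some $D_i$ with $h_i=c$. By \eqref{eq:path}, $f$ is locally concave away from the special values. At a special value, the image of $C$ in $Y_c$ is a point or one of the curves in (R2). In the first case $f(c)=0$, and in the second $f(c)$ is the area of a fixed surface. Hence $f\ge0$.

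Let $U$ be the open interval of those $t$ for which $C$ is not contracted in $Y_t$. A zero of $f$ in $U$ is not special, so by concavity $f$ vanishes near it. Thus $f$ is either positive or identically zero on $U$. Consider the left end $\alpha$ of $U$. If $\alpha>0$, then $C=E_p$ with $H(p)=\alpha$, and $f(t)=t-\alpha$ just above $\alpha$. If $\alpha=0$, then $f(t)=a_-F_-\cdot C+t\,u_{0+}\cdot C$ for small $t$. Here the first term vanishes only if the image of $C$ in $Y_{0+}$ is a fibre or a plane curve, and then the second term is positive. So $f>0$ on $U$.

Since $[\omega_t]^2>0$, the Nakai--Moishezon criterion for real classes \cite{CP} applies.
\end{proof}

\begin{proposition}\label{prop:model}
There is a projective threefold $X$, with a K\"ahler form and a holomorphic semifree Hamiltonian circle action, which has the same fixed point data as $M$. More precisely, the fixed components correspond, with the same levels and classes $D_i$, and for regular $t$ the reduced space $X_t$ is $Y_t$ with a K\"ahler form in the class $[\omega_t]$. The traces in $X$ can be taken to be the curves in {\rm(R1)} and {\rm(R2)}.
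\end{proposition}

We call $X$ a \emph{K\"ahler model} of $M$.

\begin{proof}
Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Choose a holomorphic line bundle $L_0$ on $Y$ with $c_1(L_0)=u_{0+}$. For regular $t$, the bundle $L_t=L_0(-\sum_{h_i<t}D_i)$ has class $u_t$, so it descends to $Y_t$. Let $P_t$ be the complement of the zero section in $L_t^{-1}$. We omit pull-backs of forms from the notation.

\emph{Extremal slices.} By (R3) and \eqref{eq:path}, $Y_{0+}=\mathbb P(N)$ for a vector bundle $N$ over a point or a curve, with tautological bundle $L_{0+}^{-1}$. So $P_{0+}=N\setminus0$. Near the zero section of $N$ take the K\"ahler form $\eta+dd^c|v|^2$, where $\eta$ is a form of area $a_-$ on the base. Treat the maximum in the same way, with the inverse action.

\emph{Critical slices.} On the two sides of a non-extremal critical value $c$, the bundles $L_t$ are $L(\sum E_q)$ and $L(-\sum E_p-\sum Z)$ for a line bundle $L$ on $Y_c$. Let $\mathcal I_+$ be the ideal of the points $p$ and the curves $Z$ in $Y_c$, and let $\mathcal I_-$ be the ideal of the points $q$. Choose a line bundle $A$ and $k$-tuples of sections $s^\pm$ generating $\mathcal I_\pm\otimes A$. Let $W$ be the closure of
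\[
\big\{(v^+,v^-)=(\lambda s^+(y),\lambda^{-1}s^-(y)) : y\in Y_c,\ 0\ne\lambda\in L_y^{-1}\big\}
\subset (L^{-1}\otimes A)^{\oplus k}\oplus(L\otimes A)^{\oplus k}.
\]
Where $\mathcal I_+$ is generated by local coordinates $y_1,\dots,y_d$, with $d=1$ or $2$, the variety $W$ is $\{y_j=wz_j\}$, with $w=\lambda^{-1}$ and $z_j=\lambda y_j$. The picture at $q$ is symmetric. So $W$ is smooth and has the required fixed points. Moreover $\{v^-\ne0\}=P_{c-}$ and $\{v^+\ne0\}=P_{c+}$.

By Lemma \ref{lem:kahler} there is a K\"ahler form $\kappa$ on $Y_c$ in the class $[\omega_c]$. The form $\kappa+dd^c(|v^+|^2+|v^-|^2)$ is K\"ahler near the zero section, with moment map $H=c+|v^+|^2-|v^-|^2$. On $W$ we have $|v^+||v^-|=|s^+||s^-|$. So after scaling $s^\pm$ down, a compact slice $W\cap\{|H-c|\le\epsilon\}$ lies in the K\"ahler region. The form differs from $\kappa$ by the differential of an invariant one-form, which on the level $t$ is $t-c$ times a connection form. Hence the reduced class is $[\kappa]+(t-c)u_t=[\omega_t]$.

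\emph{Regular slices.} We use the partial Legendre transform; compare \cite{BG}. Between consecutive critical values $c<c'$, the bundle $P_t\to Y_t$ does not depend on $t$. Put $s=\log|\lambda|^2$ on it, for a Hermitian metric. Then $\theta=dd^cs$ is a form on $Y_t$ in the class $u_t$. Choose a closed real $(1,1)$-form $\alpha$ with $[\alpha+t\theta]=[\omega_t]$.

Let $\varphi_t$ be a smooth family of functions on $Y_t$ with $\ddot\varphi_t<0$. Define $H$ and $\Psi$ on an open subset of $P_t$ by $s=-\dot\varphi_H$ and $\Psi=\varphi_H+Hs$. Direct differentiation gives
\begin{equation}\label{eq:legendre}
\alpha+dd^c\Psi=\big(\alpha+t\theta+dd^c\varphi_t\big)\big|_{t=H}-\ddot\varphi_H\,\tfrac{i}{2\pi}\,\partial H\wedge\bar\partial H .
\end{equation}
This form is K\"ahler, with moment map $H$, exactly when all the forms $\alpha+t\theta+dd^c\varphi_t$ are K\"ahler.

The forms already constructed near $c$ and $c'$ are of this type. Indeed, take $\Psi$ with $\partial_s\Psi=H$. Subtracting $dd^c\Psi$ from the given form leaves a form pulled back from $Y_t$. By the $\partial\bar\partial$-lemma we may adjust $\Psi$ so that this form is $\alpha$.

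By Lemma \ref{lem:kahler} and a partition of unity in $t$, the two families $\varphi_t$ extend to a family on $(c,c')$ with $\alpha+t\theta+dd^c\varphi_t>0$. Add a concave function of $t$ alone, affine near both ends, to make $\ddot\varphi_t<0$ everywhere. Near the ends this changes \eqref{eq:legendre} only by the action of an element of $\C^*$. So the slices glue holomorphically and isometrically to a closed K\"ahler manifold $X$.

The fixed set of $X$ has complex dimension at most one. So $h^{2,0}(X)=0$ by \cite{CL}, and $X$ is projective. Finally, choose the symplectic neighbourhoods of Section \ref{ssec:cut} so that the negative normal bundles go to the complex submanifolds $W\cap\{v^+=0\}$. Then the traces are the stated curves.
\end{proof}

\section{Slices and gluing}\label{sec:slices}

\begin{lemma}[Regular slices]\label{lem:regular}
Let $N,N'$ be compact free Hamiltonian $S^1$-manifolds of dimension six over $[a,b]$, with ruled reduced spaces. Let $\cS\subset N$ and $\cS'\subset N'$ be compact invariant symplectic submanifolds of codimension two, fibred over $[a,b]$ and possibly empty. Let $\Phi$ be an isomorphism of pairs defined near the level $a$. Then the germ of $\Phi$ extends to an isomorphism $(N,\cS)\to(N',\cS')$.

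Suppose also that $\cS_0\subset\cS$ is a union of components whose reduced spaces are spheres, and that $\Psi$ is an isomorphism of pairs, defined near $\cS_0$, which agrees with $\Phi$ near the level $a$. Then the extension can be taken equal to $\Psi$ near $\cS_0$.
\end{lemma}

\begin{proof}
Extend $\Phi$ and $\Psi$ to an equivariant level-preserving diffeomorphism of pairs, and trivialize over $[a,b]$. We get two forms $\Omega,\Omega'$ on $N$ with the same moment map, which agree near $\cS_0$ and over some interval $[a,a+\delta]$. Their reduced forms $\sigma_t,\sigma_t'$ live on a fixed pair $(B,S)$. They are cohomologous by the Duistermaat--Heckman theorem.

Choose generic paths $J_t$ and $J'_t$, tamed by $\sigma_t$ and $\sigma_t'$, which make $S$ holomorphic and agree on $[a,a+\delta]$. By (F4), a $J_s$-curve of negative square is an exceptional sphere or a component of $S$. It thus has positive $\sigma_t$-area for \emph{every} $t$. Lemma \ref{lem:tame} gives a smooth family $\sigma_{s,t}$ of forms taming $J_s$, with $[\sigma_{s,t}]=[\sigma_t]$ and $\sigma_{t,t}=\sigma_t$. Define $\sigma'_{s,t}$ in the same way.

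Let $\tau:[a,b]\to[a,a+\delta]$ be smooth, with $\tau(t)=t$ near $a$. Join the four families
\[
\sigma_{t,t},\qquad \sigma_{\tau(t),t},\qquad \sigma'_{\tau(t),t},\qquad \sigma'_{t,t}
\]
in this order. In the outer steps, move the first index linearly. In the middle step, interpolate the forms linearly; both tame $J_{\tau(t)}$. We obtain symplectic forms $\sigma^\nu_t$, $0\le\nu\le1$, in the class $[\sigma_t]$. They are positive on $S$ and independent of $\nu$ for $t$ near $a$.

Let $S_0\subset S$ correspond to $\cS_0$. Near $S_0$ we have $\sigma_t^\nu=\sigma_t$ on three sides of the $(\nu,t)$-square, and the square retracts onto these sides. By the parametrized neighbourhood theorem, we can pull back by diffeomorphisms of $(B,S)$, trivial on those sides and for $t$ near $a$, so that this equality holds on the whole square.

Write $\sigma_t^\nu=\sigma_t+d\gamma_t^\nu$, where $\gamma^\nu_t$ vanishes for $\nu=0$, for $t$ near $a$, and near $S_0$. The last condition can be met because $H^1(S_0)=0$. Regard $\gamma^\nu$ as a one-form on $N$. The forms $\Omega+d\gamma^\nu$ have the given moment map and non-degenerate reduced forms, so they are symplectic. For the same reason we can continue linearly from $\Omega+d\gamma^1$ to $\Omega'$.

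The derivative of this path is pulled back from $B\times[a,b]$, and it vanishes near the level $a$ and near $\cS_0$. Integration in $t$ from $a$ gives a primitive with the same properties. Add the differential of an invariant function to make the Moser vector field tangent to $\cS$. Its flow preserves levels and gives the extension.
\end{proof}

Now let $X$ be a K\"ahler model of $M$. An isomorphism between slices of $M$ and $X$ is \emph{marked} if it induces the given identifications $H^2(M_t)=H^2(X_t)$. Near the minimum there is a marked isomorphism. Indeed, the two minima have the same genus, area and normal degree, and $H^2(M_{0+})$ is generated by $F_-$ and $u_{0+}$.

\begin{lemma}[Critical slices]\label{lem:critical}
Let $c$ be a non-extremal critical value, and let $a=c-\epsilon$, with $\epsilon$ as in Section \ref{ssec:cut} for both $M$ and $X$. Let $\Phi$ be a marked isomorphism near the level $a$. Suppose that the image of the trace $S_a$ is symplectically isotopic to the trace $S_a'$ of $X$, matching corresponding components. Then, after a change supported near the level $a$, $\Phi$ extends to a marked isomorphism beyond the level $c$.
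\end{lemma}

\begin{proof}
After an invariant Hamiltonian isotopy, $\Phi$ matches the traces on all levels near $a$. For a point $q$ on the level $c$, the trace in $M_a$ is a sphere $E$, with a three-sphere above it. Along this three-sphere, $\Phi$ differs from the identification of the two local models by the germ of an automorphism. Up to isotopy, such a germ is determined by its action on $E$, on the circle bundle over $E$, and on the normal bundle of $E$. Since $\mathrm{Symp}(S^2)$ and $C^\infty(S^2,S^1)$ are connected, the germ is isotopic to the identity. The isotopy is Hamiltonian because $H^1(S^3)=0$, so it can be cut off.

Thus we may assume that $\Phi$ induces an isomorphism between $M^\flat$ and $X^\flat$ near the level $a$ which, for each $q$, is the identity near the product of an annulus and a ball $\{\pi|z|^2\le R\}$, with $R>\epsilon$. Blow up these balls on every level in $[a,c+\epsilon]$, always with the size $R$. Apply Lemma \ref{lem:regular}, taking for $\cS_0$ the exceptional divisors, and for the rest of $\cS$ the submanifolds $\{z=0\}$ of the surfaces $Z$. Then blow down. We get an isomorphism $M^\flat\to X^\flat$ over $[a,c+\epsilon]$ which is the identity on the balls and preserves those submanifolds.

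Next change this map by an invariant Hamiltonian isotopy supported near the level $c$ and away from the balls. First match the points $p$, by moving them in the connected complement of the balls and the surfaces in $X_c$. Then use uniqueness of symplectic tubular neighbourhoods to make the map preserve $|z|^2$ near $\{z=0,\ H=c\}$, for each $p$ and $Z$.

By \eqref{eq:r}, the map now preserves $r$ near $\{r\le0,\ H\le c+\delta\}$ for some $\delta>0$. So it descends to the cuts. It is marked because it matches the points $p$ according to their labels.
\end{proof}

\begin{lemma}[Maximal slice]\label{lem:max}
Let $a=T-\epsilon$, where $M$ and $X$ are in linear normal form above $a$. An isomorphism defined near the level $a$ extends over the maximum, after a change supported near that level.
\end{lemma}

\begin{proof}
If the maximum is a point, this follows from the connectedness of $\mathrm{Symp}(\p^2)$ \cite{Gr} and of $C^\infty(\p^2,S^1)$. Otherwise put $P=H^{-1}(a)$. We construct a cap with boundary $P$ from the following choices:
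\begin{enumerate}
\item an $S^2$-fibration $\varpi:M_a\to\Sigma$ with $\omega_a$-symplectic fibres in the class $F_+$;
\item an equivariant identification of $P\to\Sigma$ with the sphere bundle of a Hermitian bundle of rank two;
\item a unitary connection on that bundle, giving a one-form $\alpha$ on $P$ such that $d\alpha$ descends to a form in the class $-u_a$;
\item an area form $\eta$ on $\Sigma$ of area $a_+$, and a one-form $\gamma$ on $M_a$ with $\omega_a=\varpi^*\eta+\epsilon\,d(\alpha+\gamma)$.
\end{enumerate}
On $P\times[a,T)$ take the form
\[
\varpi^*\eta+d\big((T-t)(\alpha+\chi(t)\gamma)\big),
\]
where $\chi$ decreases from $1$ to $0$ on $[T-2\delta,T-\delta]$. Where $\chi=1$, the reduced forms are convex combinations of $\omega_a$ and $\varpi^*\eta$, hence symplectic. Elsewhere they are symplectic if $\delta$ is small, since $d\alpha+\chi\,d\gamma$ is positive on the fibres. Near $T$ the form is the linear model, so we can add the zero section.

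The maximal slices of $M$ and $X$ both arise in this way, with $\gamma=0$. The two sets of choices can be joined by a path. For (1), join by a generic path two tame $J$ which make the fibres holomorphic, and use (F5) with $m=0$. For (2), the group of equivariant diffeomorphisms of $S^3$ retracts to $U(2)$, by Smale's theorem on $\mathrm{Diff}(S^2)$. The remaining choices are convex.

The cap is a $D^4$-bundle, so its second cohomology relative to $P$ vanishes. Moser's argument therefore gives an isomorphism of the two caps which is the identity on $P$. The coisotropic neighbourhood theorem joins it smoothly to the given isomorphism.
\end{proof}

Call a non-extremal critical value $c$ \emph{unobstructed} if the following holds for all $a<c$ close to $c$: every embedded symplectic surface in $M_a$ whose components are homologous, one by one, to those of $S_a$ is symplectically isotopic to $S_a$, matching the components. The three lemmas give the following.

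\begin{corollary}\label{cor:extend}
If all non-extremal critical values above a regular value $t$ are unobstructed, then a marked isomorphism near the level $t$ extends over $\{H\ge t\}$. In particular, if $M$ has a realization and all non-extremal critical values are unobstructed, then $M$ is isomorphic to its K\"ahler model.
\end{corollary}

\begin{lemma}\label{lem:isospheres}
Let $S,S'$ be embedded symplectic surfaces in a ruled four-manifold, with homologous components $S_i,S_i'$. Suppose that for each $i$, either $S_i$ is a sphere of square at least $-1$, or $S_i=S_i'$ has positive genus. Then $S$ and $S'$ are symplectically isotopic.
\end{lemma}

\begin{proof}
This is Gromov's argument. Take a generic path of tame $J_s$ which keeps the common components holomorphic, with $S$ holomorphic at $s=0$ and $S'$ at $s=1$. For each sphere $S_i$, take generic paths of $S_i^2+1$ points from $S_i$ to $S_i'$. For $0<s<1$ every $J_s$-sphere has $c_1>0$. So a reducible or multiple rational curve in the class of $S_i$ passes through these points only in codimension two, that is, never.

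By compactness and automatic transversality, $S_i$ continues to an embedded $J_s$-sphere through the points for every $s$. This sphere is unique by positivity of intersections, so the family ends at $S_i'$. Different components stay distinct by genericity. They are disjoint because their classes are orthogonal.
\end{proof}

\section{Case I : all fixed surfaces are spheres}\label{sec:I}

\begin{theorem}\label{thm:I}
In case {\rm(I)}, $M$ is isomorphic to a K\"ahler model.
\end{theorem}

\begin{proof}
The manifold $\widehat M_t$ is deformation equivalent to $\p^1\times\p^1$ or to a blow-up of $\p^2$. Let $Y$ be this complex surface, with very general centres.

Every symplectic exceptional class on $Y$ is the class of a $(-1)$-curve. This is clear for at most two centres. In general, the class is carried to a standard exceptional class by Cremona transformations \cite{LL}, and for very general centres such classes are $(-1)$-curves \cite{N}.

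Let $A$ be the class of a symplectic sphere with $A^2\ge0$. Blow up $A^2+1$ further very general points, and subtract the new exceptional classes from $A$. The result is an exceptional class, hence a $(-1)$-curve. Its image in $Y$ is a smooth rational curve in the class $A$. If $A^2=0$, this curve moves in a pencil.

Applying this to the $D_i$ and to $F_\pm$ gives (R1)--(R3). All traces consist of spheres of square at least $-1$. So Lemma \ref{lem:isospheres} and Corollary \ref{cor:extend} finish the proof.
\end{proof}

\begin{example}\label{ex:lines}
Let the circle act on $\p^3$ with weights $(0,0,1,1)$. Blow up $m$ disjoint lines, each meeting both fixed lines. The action remains semifree, and it fixes two spheres and $2m$ points. Here $b_2=m+1$, and $c_1$ has degree $4-m$ on the two spheres. So for $m\ge4$ the invariant K\"ahler forms are not monotone. Theorem \ref{thm:I} applies to every invariant symplectic form on these manifolds.
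\end{example}

\section{Case II : positive genus on one level}\label{sec:II}

\begin{lemma}\label{lem:bisection}
Let $(B,\sigma)$ be ruled, with a fibre class $F$. Let $Z$ be an embedded symplectic surface with $Z\cdot F=2$ whose components have positive genus. After a symplectic isotopy of $Z$, there is a complex structure on $B$ with the following properties.
\begin{enumerate}
\item $B$ is a $\p^1$-bundle with fibre class $F$, blown up at points of distinct fibres, and $Z$ is holomorphic.
\item $\sigma$ is joined to a K\"ahler form by a path of symplectic forms which are positive on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic tame $J$ making $Z$ holomorphic, and apply (F5). Each singular fibre has a component which meets $Z$ at most once. Make these intersections orthogonal and blow the components down. This exhibits $(B,Z)$ as a blow-up of a smooth pair with $b_2=2$, at points on or off the surface. Up to deformation of pairs, the sizes and positions of these blow-ups do not matter. So it suffices to treat $b_2=2$.

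In that case the $J$-curves in the class $F$ form a smooth $S^2$-bundle $\varpi:B\to\Sigma$. By positivity of intersections, $\varpi|_Z$ is an orientation preserving local diffeomorphism away from finitely many tangencies, each of intersection multiplicity two. At a tangency there are oriented complex coordinates $(\zeta,w)$, with $\varpi=\zeta$, in which $Z$ is a graph $\zeta=w^2+O(|w|^3)$. Cut off the error term at a small scale. This keeps $Z$ symplectic and creates no new tangency. Over a small disc $\Delta$, extend $w$ to a trivialization $\Delta\times\p^1$ in which $Z=\{\zeta=w^2\}$.

Choose a complex structure on $\Sigma$ for which the coordinates $\zeta$ are holomorphic. Extend the complex structures on the fibres from the discs to all of $\Sigma$. Then $B$ is a smooth $PGL_2(\C)$-bundle. Locally on $\Sigma$ it has $(0,1)$-connections which make $Z$ holomorphic. Over the discs we take the trivial one, and elsewhere the one given by a trivialization with $Z=\{0,\infty\}$. The condition is affine in the connection, so a partition of unity gives a global one. It is integrable because $\Sigma$ is a curve. This proves (1).

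Let $\kappa$ be a K\"ahler form, and let $\eta$ be an area form on $\Sigma$. Both $\sigma$ and $\kappa$ are positive on the fibres and on $Z$. For large $\lambda$, the piecewise linear path through $\sigma$, $\sigma+\lambda\varpi^*\eta$, $\kappa+\lambda\varpi^*\eta$ and $\kappa$ proves (2).
\end{proof}

\begin{theorem}\label{thm:II}
In case {\rm(II)}, $M$ is isomorphic to a K\"ahler model.
\end{theorem}

\begin{proof}
Let $c$ be the level of the non-extremal surfaces of positive genus. Let $Z\subset M_a$ be their part of the trace, for $a$ just below $c$. Give $M_a$ the complex structure of Lemma \ref{lem:bisection}, and blow up one general point for each element of $I(a)$. On the resulting surface $Y$, every exceptional class orthogonal to $F$ is a $(-1)$-curve, and $Z$ is a smooth curve. By Proposition \ref{prop:cases}, $Y$ is a realization. Let $X$ be its K\"ahler model. We may move $a$ closer to $c$, since this only deforms the pair $(M_a,Z)$.

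By Lemma \ref{lem:bisection}(2), the reduced forms of $M_a$ and $X_a$ are joined by a path of symplectic forms positive on $Z$. Choose a generic path of tame $J_s$ making $Z$ holomorphic. By (F4) and Lemma \ref{lem:tame}, we can replace the path of forms by one in the constant class $[\omega_a]$, with the same ends and still taming $J_s$. Moser's argument gives a symplectomorphism $(M_a,Z)\to(X_a,Z)$. It lifts to a marked isomorphism near the level $a$.

By Lemmas \ref{lem:isospheres} and \ref{lem:critical}, this isomorphism extends beyond $c$. Every other non-extremal critical value is unobstructed by Lemma \ref{lem:isospheres}, both for the action and for its reverse. So Corollary \ref{cor:extend} extends the isomorphism up to the maximum and down to the minimum.
\end{proof}

\section{Case III : positive genus on two levels}\label{sec:III}

Let $Z_1,Z_2$ be the two surfaces, on levels $h_1<h_2$. We have $Z_i\cdot F=1$, so both have genus $g$. By (F2), $Z_i\cdot E\in\{0,1\}$ for every exceptional class $E$, because $F-E$ is exceptional too. Hence for either $i$ the lattice $\Lambda$ has a basis
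\begin{equation}\label{eq:basis}
Z_i,\ F,\ E_1,\dots,E_m,
\end{equation}
where the $E_j$ are the exceptional classes orthogonal to $Z_i$.

\begin{lemma}\label{lem:torus}
Let $C$ be an embedded torus of square $-1$ in some $M_a$, symplectic for a form deformation equivalent to $\omega_a$. Then $[\omega_t]\cdot C>0$ for all $t$.
\end{lemma}

\begin{proof}
By (F2), $k=C\cdot F>0$, which forces $g=1$. Also $C$ meets all exceptional classes non-negatively. So $f(t)=[\omega_t]\cdot C$ is positive at $0$ and $T$, and it is locally concave except at the levels $h_i$ with $C\cdot Z_i<0$. It suffices to show that $f(h_i)>0$ at such a level.

In the basis \eqref{eq:basis}, write $C=kZ_i+lF-\sum m_jE_j$, with $m_j\ge0$. By adjunction $K\cdot C=1$ and $K\cdot Z_i=-Z_i^2$. Hence
\[
\sum m_j=1+kZ_i^2+2l=1+C\cdot Z_i+l\le l .
\]
So $C-kZ_i=(l-\sum m_j)F+\sum m_j(F-E_j)$ is a non-negative combination of fibre and exceptional classes. The class $[\omega_{h_i}]$ is non-negative on these, being a limit of symplectic classes on $\widehat M_{h_i}$. Thus $f(h_i)\ge k\int_{Z_i}\omega>0$.
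\end{proof}

\begin{lemma}\label{lem:sections}
In case {\rm(III)}, every non-extremal critical value is unobstructed.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:isospheres} we need only treat $h_1$ and $h_2$. The trace $S\subset M_a$ then consists of a surface $Z$ with $Z\cdot F=1$ and of exceptional spheres. Let $S'\supset Z'$ be another such surface. Take a generic path $J_s$, $0\le s\le1$, of $\omega_a$-tame structures, making $S$ holomorphic at $s=0$ and $S'$ at $s=1$. By (F5) we get fibrations $\varpi_s:M_a\to\Sigma$. We identify their bases so that the singular values are constant. The spheres in $S$ and $S'$ are components of singular fibres.

The surfaces $Z$ and $Z'$ are sections of $\varpi_0$ and $\varpi_1$, and they meet corresponding components of the singular fibres. Join them by sections $Z^s$ of $\varpi_s$ whose tangent planes at the singular fibres are $J_s$-complex. To do so, first choose small transverse discs at those fibres. Over the rest of $\Sigma$, the only obstruction lies in $\pi_2(S^2)=\Z$. It is the multiple of $F$ by which $[Z]$ and $[Z']$ differ, so it vanishes.

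All $Z^s$ are symplectic over some neighbourhood $U$ of the singular values. Choose a two-form $\eta\ge0$ on $\Sigma$ which vanishes near these values and is positive outside $U$. The forms $\Omega_{s,\lambda}=\omega_a+\lambda\varpi_s^*\eta$ tame $J_s$ for all $\lambda\ge0$. For large $\lambda_0$, every $Z^s$ is symplectic for $\Omega_{s,\lambda_0}$.

Let $\Gamma$ be the union of the three sides $s=0$, $\lambda=\lambda_0$ and $s=1$ of the rectangle $[0,1]\times[0,\lambda_0]$. Choose $J_{s,\lambda}$ tamed by $\Omega_{s,\lambda}$, generic subject to two conditions. The singular fibres of $\varpi_s$ are to be holomorphic on the whole rectangle, and $Z^s$ is to be holomorphic along $\Gamma$.

We check the hypothesis of Lemma \ref{lem:tame} for the class $[\omega_a]$, using (F4). Exceptional spheres and $Z^s$ have positive area, and so do tori of square $-1$, by Lemma \ref{lem:torus}. A sphere of square $-2$ would be orthogonal to $F$. By positivity of intersections it would then be orthogonal to all components of the singular fibres, and hence a multiple of $F$. So there is no such sphere.

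We obtain forms $\sigma_{s,\lambda}$ in the class $[\omega_a]$ which tame $J_{s,\lambda}$, with $\sigma_{s,0}=\omega_a$. Moser's argument in $\lambda$ gives diffeomorphisms $\psi_{s,\lambda}$ with $\psi_{s,\lambda}^*\sigma_{s,\lambda}=\omega_a$ and $\psi_{s,0}=\mathrm{id}$. As $(s,\lambda)$ runs along $\Gamma$, the surfaces $\psi_{s,\lambda}^{-1}(Z^s)$ form an $\omega_a$-symplectic isotopy from $Z$ to $Z'$. The spheres in $S$ are carried along in the same way, and they stay disjoint from the section.
\end{proof}

\begin{theorem}\label{thm:III}
In case {\rm(III)}, $M$ is equivariantly K\"ahler if and only if $Z_1\cdot Z_2\ge0$ or $Z_1,Z_2$ are linked. When this holds, $M$ is isomorphic to a K\"ahler model.
\end{theorem}

\begin{proof}
For sufficiency we only need a realization, by Lemma \ref{lem:sections} and Corollary \ref{cor:extend}. Use the basis \eqref{eq:basis} with $i=1$. We take for $Y$ a $\p^1$-bundle over a curve of genus $g$, blown up at points $x_1,\dots,x_m$ of distinct fibres. Then (R1) and (R3) hold, and the fixed spheres have smooth representatives.

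Suppose that $d=Z_1\cdot Z_2\ge0$. Start from a split bundle with disjoint sections $C_1,C_2$, where $C_1^2=Z_1^2-d$. Make elementary transformations at $d$ general points. Afterwards $C_1^2=Z_1^2$ and $C_1\cdot C_2=d$. Choose $x_j\in C_2\setminus C_1$ if $Z_2\cdot E_j=1$, and $x_j\notin C_1\cup C_2$ otherwise. The strict transforms of $C_1,C_2$ represent $Z_1,Z_2$.

Suppose that $Z_1,Z_2$ are linked. The classes $E_p$ with $p\in\mathcal P$ are among the $E_j$. Take a bundle with a section of square $Z_1^2$, and put $x_j$ on the section exactly for these $j$. Its strict transform $C$ has class $Z_1-\sum_{\mathcal P}E_p=Z_2-\sum_{\mathcal Q}E_q$. By the first expression, $C$ meets each $E_p$ with $p\in\mathcal P$ once. It misses the other $E_x$ with $x\in I(h_1)$, and the spheres of the level $h_1$. So its image in $Y_{h_1}$ represents $Z_1$ as in (R2). By the second expression, its image in $Y_{h_2}$ does the same for $Z_2$.

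Conversely, let $M$ be K\"ahler. The action extends to a holomorphic $\C^*$-action, which is linearizable at fixed points. So the complex surfaces $M_t$ change only at critical levels, by blowing down the curves $E_q$ and blowing up the points $p$, and the fixed surfaces give holomorphic curves in them. Follow the curve $Z_1$ upwards, taking images and strict transforms. It remains a section of the ruling over $Z_{\min}$. So it has multiplicity $0$ or $1$ at each $p$, and meets each $E_q$ at most once. Just below $h_2$ it is therefore an irreducible curve of class
\[
C=Z_1-\sum_{\mathcal P}E_p+\sum_{\mathcal Q}E_q ,
\]
for some sets $\mathcal P,\mathcal Q$ strictly between the two levels. If this curve is $Z_2$, the surfaces are linked. Otherwise $0\le C\cdot Z_2\le Z_1\cdot Z_2$, since $E_q\cdot Z_2=0$ and $E_p\cdot Z_2\ge0$.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:spheres} and \ref{thm:main}]
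Theorem \ref{thm:spheres} follows from Proposition \ref{prop:cases} and Theorems \ref{thm:I}, \ref{thm:II} and \ref{thm:III}. Here we use that two fixed surfaces on one level are orthogonal, and that $M$ is not simply connected in case (III).

Suppose in case (III) that $c_1(TM)$ is positive on $Z_1$ and $Z_2$. Then $Z_i^2>0$ by \eqref{eq:c1}, so $Z_1\cdot Z_2>0$ by (F1). Thus under the hypotheses of Theorem \ref{thm:main}, $M$ is always isomorphic to a K\"ahler model, which is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
If $M$ is K\"ahler, all the $M_t$ are the same complex surface. Each listed class is represented on it by an irreducible curve, so the condition is necessary.

Now assume the condition. If all non-extremal fixed spheres have square at least $-1$, apply Theorem \ref{thm:spheres}; homologous surfaces are linked. Otherwise one of them has a class $A$ with $A^2=-k\le-2$. Then $M_t$ is an $S^2$-bundle over $S^2$. By adjunction and positivity of area, $A\cdot F=1$ for a fibre class $F$. A second fibre class, if there is one, meets $A$ negatively. Hence $F_-=F_+=F$.

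The degrees $D_i\cdot F$ are non-negative and have sum two. So besides this sphere there is exactly one non-extremal fixed surface of degree one. It is a sphere in a class $A+lF$, with $l=0$ or $l\ge k$. All the others have class $F$. Thus the Hirzebruch surface with negative section $A$ is a realization.

It remains to check that the critical values are unobstructed. Lemma \ref{lem:isospheres} covers the traces which do not contain $A$. Any other trace is a sphere in the class $A$, possibly together with one in the class $A+kF$. By Abreu and McDuff \cite{AM}, the space of compatible $J$ for which $A$ is represented by an embedded sphere is connected. So symplectic spheres in the class $A$ are isotopic. Having matched them, we repeat the proof of Lemma \ref{lem:isospheres} for $A+kF$, keeping the $A$-sphere holomorphic. The only new degeneration is the $A$-sphere together with $k$ fibres, and it cannot pass through $k+1$ generic points. Corollary \ref{cor:extend} completes the proof.
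\end{proof}

\subsection{Sharpness}\label{ssec:examples}

Let $x$ and $y$ be the classes of $\mathrm{pt}\times S^2$ and $\Sigma\times\mathrm{pt}$ in $\Sigma\times S^2$. This manifold carries the complex structures $Y^0=\Sigma\times\p^1$ and $Y^2=\mathbb P(\mathcal O\oplus L)$ with $\deg L=2$. The negative section of $Y^2$ has class $y-x$.

The construction in Proposition \ref{prop:model} is local in $t$. So we can build the part below a regular level from $Y^2$, and the part above it from $Y^0$. Cohomologous K\"ahler forms on $Y^0$ and $Y^2$ are deformation equivalent, hence isotopic \cite{McD2}. The two parts therefore glue to a manifold satisfying $(*)$. This gluing method is Tolman's \cite{T1}.

\begin{example}[Tolman]
Take $\Sigma=S^2$, $T=3$, and one non-extremal fixed sphere $Z=y-x$ on the level $1$, with
\[
[\omega_t]=(4-2t)x+ty\quad(t\le1),\qquad [\omega_t]=(3-t)x+y\quad(t\ge1).
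\]
These classes are K\"ahler on $Y^2$ for $0<t<2$ and on $Y^0$ for $0<t<3$. Glue at $t=3/2$. Then $\langle c_1(TM),[Z]\rangle=0$ and $Z\cdot F_+=(y-x)\cdot y=-1$. By Theorem \ref{thm:surfaces}, $M$ is not equivariantly K\"ahler. These are the fixed point data of a circle subgroup in Tolman's example. Theorem \ref{thm:main} says that every simply connected example satisfying $(*)$ must contain, as this one does, a non-extremal fixed sphere with $c_1\le0$.
\end{example}

\begin{example}[Almost monotone forms]
Let $\Sigma$ have any genus, and let $0<\delta<1$. Take $T=4$, $a_-=2$ and $u_{0+}=y$. Put $Z_1=y-x$ on the level $2-\delta$ and $Z_2=y$ on the level $2+\delta$. On the three regular intervals, $[\omega_t]$ equals
\[
2x+ty,\qquad (t+\delta)x+(2-\delta)y,\qquad (t+\delta)x+(4-t)y .
\]
These classes are K\"ahler on both surfaces, and we glue at $t=2$. Since $Z_1\cdot Z_2=-1$ and the two classes differ, $M$ is not equivariantly K\"ahler.

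For $g\ge1$ there are no fixed spheres, so the exception in Theorem \ref{thm:spheres} occurs for every positive genus. For $g=0$, the four fixed spheres have Chern numbers $2,0,2,4$ and areas $2,\delta,2+2\delta,4+\delta$. The values of $H-2$ on them are $-2,-\delta,\delta,2$. So as $\delta\to0$, the restriction of the equivariant symplectic class to the fixed set tends to that of the equivariant first Chern class.
\end{example}

Finally, both restrictions in $(*)$ are needed. A generic circle in Tolman's torus has only isolated fixed points but is not semifree, and for a suitable form there is no compatible K\"ahler metric at all \cite{LP}. The product of the Kodaira--Thurston manifold with a rotating sphere is semifree and has no non-extremal fixed points, but its extrema are four dimensional and its $b_1$ is odd.

\end{document}
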